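\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}

\title{Local Hamiltonians with No Low-Energy Sampleable States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove the No Low-Energy Sampleable States (NLSS) conjecture of Gharibian and Le Gall, assuming that some one-way function of constant locality is exponentially hard to invert. The conjecture implies $\#\mathsf{P}\not\subseteq\mathsf{FP}/\mathsf{poly}$, so an assumption cannot be avoided at present, and it was previously derived only by assuming the quantum PCP conjecture. Our Hamiltonians are sums of $N$ commuting local projectors on $N$ qubits. For every state of small constant energy density and every product basis, approximating the outcome probabilities requires circuits of size $2^{\Omega(N)}$, even if a multiplicative error $2^{\Omega(N)}$ is allowed. The same holds for states whose overlap with the low-energy space is only $2^{-\eps N}$. We also obtain one family of Hamiltonians that satisfies both NLSS and NLTS.
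\end{abstract}

\section{Introduction}

The quantum PCP conjecture~\cite{AAV13} asserts that it is $\mathsf{QMA}$-hard to approximate the ground energy density of a local Hamiltonian to constant accuracy. If it is true, and quantum proofs are stronger than classical ones, then there are Hamiltonians for which no state of low energy density has a classical description from which its energy can be checked. Every known kind of description therefore gives a test of the conjecture: one should be able to construct a Hamiltonian that defeats it. These tests have been a main motivation for the study of quantum locally testable codes (QLTCs)~\cite{AE15}, in which the energy of a state bounds its distance from the code space.

The first such test concerned shallow circuits. Freedman and Hastings~\cite{FH14} conjectured that some Hamiltonians have no low-energy trivial states (NLTS), and Eldar and Harrow~\cite{EH17} showed that good QLTCs would provide them. Cross, He, Natarajan, Szegedy and Zhu~\cite{CHN24} obtained QLTCs of constant soundness at a cost in distance or locality, and Anshu, Breuckmann and Nirkhe~\cite{ABN23} proved NLTS using good quantum LDPC codes. Following~\cite{DLV24}, good QLTCs were constructed in 2026~\cite{GJ26,CHLT26}. Wei, Han, Li and Liu~\cite{WHLL26} then used them to rule out shallow circuits applied to stabilizer states, a property called NLTM.

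A second kind of description is a classical algorithm that computes the amplitudes of a state and samples its measurement outcomes. Such states are called \emph{sampleable}. They include stabilizer states and matrix product states, and they are the states on which variational Monte Carlo operates. Gharibian and Le Gall~\cite{GL22} showed that they are classical witnesses for low energy, and conjectured that some local Hamiltonians have no low-energy sampleable states (NLSS). Stabilizer codes do not settle this question, since their code spaces contain sampleable states. Coble, Coudron, Nelson and Nezhadi excluded stabilizer states~\cite{CCNN23a} and then states prepared with $o(N)$ $T$ gates~\cite{CCNN23b}, and they raised the goal of a Hamiltonian satisfying both NLSS and NLTS. To our knowledge, the only route to the full conjecture has been to assume quantum PCP itself, together with $\mathsf{QMA}\ne\mathsf{MA}$~\cite{GL22}.

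In this paper, we prove NLSS in an exponentially strong form from an assumption in classical cryptography.

\subsection{Main Results}

We first explain why the result is conditional. Unlike NLTS, the NLSS conjecture contains a circuit lower bound that is far beyond current techniques.

\begin{proposition}\label{prop:necessary}
The NLSS conjecture implies $\#\mathsf{P}\not\subseteq\mathsf{FP}/\mathsf{poly}$.
\end{proposition}

Our assumption is that there is an exponentially hard one-way function of constant locality. Goldreich's function~\cite{Gol00} is the standard candidate, and Applebaum~\cite{App17} derived Gap-ETH from an assumption of this type.

\begin{assumption}\label{as:owf}
There are a constant $\alpha>0$ and functions $f_n:\bits^n\to\bits^{O(n)}$, with each output bit depending on $O(1)$ input bits, such that the following holds for all large $n$. No Boolean circuit of size $2^{\alpha n}$ finds a preimage of $f_n(x)$, for uniformly random $x$, with probability at least $1/2$.
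\end{assumption}

We rule out a much weaker form of access than sampleability. A \emph{product basis} is a choice of one orthonormal basis for each qubit. For a state $\rho$ on $N'$ qubits and a product basis, a \emph{$\lambda$-envelope} of $\rho$ is a Boolean circuit that maps each $w\in\bits^{N'}$ to an integer multiple $q(w)$ of $2^{-N'}$, such that
\[
q(w)\ge \bra{w}\rho\ket{w}\quad\text{for all } w,\qquad\text{and}\qquad \sum_w q(w)\le 2^{\lambda}.
\]
Computing the outcome probabilities to additive error $2^{-N'}$ gives a $2$-envelope. Computing them to within a factor $2^\lambda$ gives a $(2\lambda+1)$-envelope. Neither phases nor a sampler are required.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:owf}, there are a constant $\eps>0$ and, for every large $N$, a Hamiltonian $H_N$ on $N$ qubits with the following properties.
\begin{enumerate}
\item $H_N$ is a sum of $N$ commuting projectors and has ground energy $0$. Each projector acts on $O(1)$ qubits, and each qubit is acted on by $O(1)$ projectors.
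\item Let $\Pi$ project onto the eigenvectors of $H_N$ of energy at most $\eps N$. Let $\rho$ be any pure or mixed state of these $N$ qubits and any number of further qubits, with $\tr(\Pi\rho)\ge 2^{-\eps N}$. Then in every product basis, every $\eps N$-envelope of $\rho$ has size greater than $2^{\eps N}$.
\end{enumerate}
\end{theorem}

The size bound is optimal up to the constant $\eps$, since one can always tabulate the probabilities of an $N$-qubit state. It applies to every ansatz whose amplitudes can be evaluated in time $2^{o(N)}$, including neural-network states of that size. The theorem asks only for a small overlap with the low-energy space, so it also excludes the guiding states used by the classical algorithm of~\cite{GL22}. The importance of overlap, as opposed to energy, was pointed out in~\cite{WFC23}.

\begin{corollary}\label{cor:nlss}
Under Assumption~\ref{as:owf}, the NLSS conjecture holds.
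\end{corollary}

\begin{corollary}\label{cor:both}
Under Assumption~\ref{as:owf}, there is an infinite family of frustration-free local Hamiltonians that satisfies NLSS and NLTS simultaneously. The family can be chosen to satisfy NLTM as well.
\end{corollary}

Table~\ref{tab:compare} compares these statements with earlier work.

\begin{table}[h]
\centering
\begin{tabular}{|c||p{7cm}|p{4cm}|}
\hline
Result & States excluded at low energy density & Assumption\\
\hline\hline
\cite{ABN23} & depth $o(\log N)$ from a product state & none\\ \hline
\cite{CCNN23b} & Clifford circuits with $o(N)$ $T$ gates & none\\ \hline
\cite{WHLL26} & depth $o(\log N)$ from a stabilizer state & none\\ \hline
\cite{GL22} & sampleable in polynomial time & quantum PCP and $\mathsf{QMA}\ne\mathsf{MA}$\\ \hline
Theorem~\ref{thm:main} & probabilities approximable in size $2^{\eps N}$, in any product basis & Assumption~\ref{as:owf}\\ \hline
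\end{tabular}
\caption{Classes of states that can be excluded from the low-energy space.}
\label{tab:compare}
\end{table}

We note three limits of our results. They use the ability to evaluate probabilities, and do not exclude a sampler alone. The ground state of $H_N$ is itself prepared in constant depth, and Corollary~\ref{cor:both} does not exclude a shallow entangling circuit applied to a sampleable state. Finally, we prove nothing about $\mathsf{QMA}$-hardness.

Several of our tools come from earlier work. Low-degree approximations to the ground projector were applied to shallow circuits in~\cite{EH17,ABN23}. The connection between estimating probabilities and inverting functions goes back to Impagliazzo and Levin~\cite{IL90}, and our block-by-block version is in the spirit of~\cite{VZ12}. One of our gadgets uses the flattening effect of random diagonal phases, as in~\cite{BMS16}, and the other uses redundant records of a classical bit, as in~\cite{Zur09}. Gheorghiu~\cite{Ghe26} placed cryptographic hardness in constant-depth ground states for a different task, that of estimating entanglement.

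\section{Preliminaries}\label{sec:prelim}

We write $h_2$ for the binary entropy function and $\|\cdot\|$ for the Euclidean and operator norms. Circuits are Boolean with fan-in two unless they are called quantum. Lemmas stated in Sections~\ref{sec:prelim} and~\ref{sec:construction}, and Proposition~\ref{prop:necessary}, are proved in the appendix.

\begin{definition}[NLSS~\cite{GL22}]
A family of $N$-qubit states $\psi_N$ is sampleable if each has a description of $\poly(N)$ bits from which a classical algorithm can, in time $\poly(N)$, compute any given amplitude and sample from the distribution $|\braket{w|\psi_N}|^2$. The NLSS conjecture states that there are $O(1)$-local Hamiltonians of norm at most $1$ on $N$ qubits, and a constant $\eps>0$, such that every sampleable family has energy more than $\eps$ above the ground energy for all large $N$.
\end{definition}

Amplitudes are understood to be computed to polynomially many bits.

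A family $F_n:\bits^{n'}\to\bits^m$ has \emph{bounded degree} if $n\le n'=O(n)$ and $m=O(n)$, each output depends on $O(1)$ inputs, and each input affects $O(1)$ outputs. Its \emph{output distribution} is that of $F_n(x)$ for uniform $x$.

\begin{lemma}\label{lem:degree}
If Assumption~\ref{as:owf} holds, then it holds for a family of bounded degree, with $\alpha/3$ in place of $\alpha$.
\end{lemma}

Our reductions pass the following kind of approximation from one distribution to the next.

\begin{definition}[Estimable distributions]\label{def:est}
Let $P=P_n$ be a distribution on strings of length $O(n)$, where $n$ ranges over an infinite set. We call $P$ \emph{$\delta$-estimable} if there is a random circuit $q$ of size at most $2^{\delta n+o(n)}$, with nonnegative outputs, such that
\begin{enumerate}
\item[(i)] $\EE_q\sum_u q(u)\le 1$, and
\item[(ii)] $q(u)\ge 2^{-\delta n-o(n)}P(u)$ with probability $1-o(1)$ over $q$ and an independent $u\sim P$.
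\end{enumerate}
We call $q$ an \emph{estimator} for $P$.
\end{definition}

A random circuit is any probability distribution over circuits, and need not be efficiently constructible. We cap the values of estimators at $1$ and compute with $\poly(n)$ bits, always rounding in the direction that decreases $q$. This preserves (i). Outcomes of probability below $2^{-n^2}$ have total mass $o(1)$, and on the others rounding costs a constant factor, so (ii) is preserved too. We do not mention this rounding again.

The next lemma is due to~\cite{KLS96,BCWZ99}.

\begin{lemma}\label{lem:poly}
For every $\gamma\in(0,1)$ there is $c>0$ such that, for all large $N$, some real polynomial $p$ of degree at most $\gamma N$ satisfies $p(0)=1$ and $|p(t)|\le 2^{-cN}$ for $t=1,\dots,N$.
\end{lemma}

Finally, extra qubits are of no help to an envelope.

\begin{lemma}\label{lem:extra}
Let $\Pi$ be a projector on $N$ qubits and let $0\le\lambda\le N$. Let $\rho$ be a state of these and some further qubits with $\tr(\Pi\rho)\ge2^{-\lambda}$. If $\rho$ has a $\lambda$-envelope of size $T$ in some product basis, then there is a state $\rho'$ of the $N$ qubits alone, with $\tr(\Pi\rho')\ge 2^{-2\lambda}$, that has a $(2\lambda+2)$-envelope of size $T+\poly(N)$ in a product basis.
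\end{lemma}

\section{The Hamiltonian of a Local Function}\label{sec:construction}

\subsection{A Motivating Example}

Suppose that $G:\bits^n\to\bits^{2n}$ is an injective pseudorandom generator of bounded degree. The state $2^{-n/2}\sum_x\ket{x}\ket{G(x)}$ is prepared in constant depth, so it is the ground state of a local Hamiltonian. Its amplitudes are easy to compute. Now apply a Hadamard gate to every qubit of the first register. The outcome $(z,y)$ then has probability $4^{-n}$ if $y$ is in the image of $G$, and probability $0$ otherwise. Computing these probabilities would break $G$.

Three things separate this example from Theorem~\ref{thm:main}. First, a low-energy state may be orthogonal to the ground state. It can fix a constant fraction of the seed, or overwrite part of $y$ with a hint about $x$. Second, the hardness disappears in the basis that undoes the Hadamard gates. Third, we have only a one-way function, which need not be injective or pseudorandom. We deal with the basis and with injectivity by two gadgets. Low-energy states are treated in Section~\ref{sec:lowenergy}, and one-wayness in Section~\ref{sec:invert}.

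\subsection{The General Construction}

The first gadget replaces the Hadamard gates. It makes the outcomes of the first register nearly uniform, whatever its state. Fix an integer $b$, let $D=2^b$, and define an isometry from $b$ qubits to $2D$ qubits by
\[
A\ket{x}=2^{-D}\sum_{\theta\in\mathbb{Z}_4^{D}}\mathrm{i}^{\theta_x}\ket{\theta},\qquad x\in\bits^b.
\]

\begin{lemma}[Flattening]\label{lem:flat}
Let $\ket{\phi}$ be any state of $k$ blocks of $b$ qubits. Let $\mu$ be the distribution obtained by measuring $A^{\otimes k}\ket{\phi}$ in the computational basis, and let $Z$ be the set of all $4^{Dk}$ outcomes. Then $\sum_{z}\mu(z)^2\le 2^k/|Z|$.
\end{lemma}

The second gadget encodes a qubit so that every product measurement of the encoding acts almost as a computational-basis measurement of that qubit.

\begin{lemma}[Recording]\label{lem:record}
For every $r\ge1$ there is an isometry $J:\CC^2\to(\CC^2)^{\otimes 9r}$ with the following property. For every product basis there is a unitary $W$, with
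\[
\|W-I\|\le\eta:=5e^{-r/1296},
\]
such that $WJ\ket0$ and $WJ\ket1$ have disjoint supports in that basis.
\end{lemma}

Let $F:\bits^{n'}\to\bits^m$ belong to a family of bounded degree, and fix constants $b$ and $r$. Add fewer than $b$ unused inputs so that $n'=kb$. Define
\begin{equation}\label{eq:states}
\ket{\Phi}=2^{-n'/2}\sum_{x}A^{\otimes k}\ket{x}\otimes\ket{F(x)},\qquad \ket{\Omega}=J^{\otimes L}\ket{\Phi},
\end{equation}
where $L=2Dk+m$ is the number of qubits of $\Phi$. The state $\Omega$ has $N=sL$ qubits, where $s=9r$. They form $L$ groups of $s$ qubits, which we call \emph{sites}.

We have $\ket{\Omega}=U\ket{0^N}$ for a quantum circuit $U$ of constant depth with gates of constant size. Indeed, we prepare the inputs in $\ket{+}$, and add each output bit of $F$ to a fresh qubit, which takes $O(1)$ layers because $F$ has bounded degree. We then apply unitary extensions of $A$ and $J$. Let
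\begin{equation}\label{eq:ham}
H=\sum_{j=1}^N U\big(\ket{1}\!\bra{1}\big)_jU^\dagger .
\end{equation}
Let $\ell$ be a constant bounding the sizes of all forward and backward light cones of $U$. The terms of $H$ are commuting projectors on at most $\ell$ qubits, and each qubit is in at most $\ell$ of them.

The eigenvectors of $H$ are $U\ket{e}$ for $e\in\bits^N$, with energy equal to the Hamming weight $|e|$. Moreover,
\begin{equation}\label{eq:sound}
U\ket{e}=E_e\ket{\Omega},\qquad\text{where } E_e=UX^eU^\dagger \text{ acts on at most } \ell|e| \text{ qubits}.
\end{equation}
In the language of~\cite{EH17,CHN24}, the one-dimensional ground space is locally testable with constant soundness. As in the first construction of~\cite{CHN24}, this soundness does not come from any distance property.

\section{From a Low-Energy State to the Output Distribution}\label{sec:lowenergy}

The following theorem is unconditional. We write $\Pi_{\le t}$ for the projector onto the eigenvectors of $H$ with energy at most $t$.

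\begin{theorem}\label{thm:reduction}
Let $F$ be a family of bounded degree and let $\delta>0$. There are constants $b$, $r$ and $\eps_0>0$ for which the Hamiltonian~\eqref{eq:ham} has the following property. Suppose that for infinitely many $n$ there is a state $\rho$ with $\tr(\Pi_{\le\eps_0 n}\,\rho)\ge2^{-\eps_0 n}$ that has an $\eps_0 n$-envelope of size at most $2^{\eps_0 n}$ in some product basis. Then, for those $n$, the output distribution of $F$ is $2\delta$-estimable.
\end{theorem}

\subsection{Choice of Constants}

We choose the constants in the following order.
\begin{enumerate}
\item Choose $b$ so that $k\le\delta n$ for large $n$. Then $n\le L\le Cn$, for a constant $C$ that does not depend on $r$.
\item Put $\tau=4\eta$, with $\eta$ as in Lemma~\ref{lem:record}. Choose $r$ so that $3\tau\le1/2$ and $(h_2(3\tau)+3\tau s)\,C\le\delta/2$. This is possible because $\tau$ decays exponentially in $r$, while $s=9r$. The Hamiltonian and $\ell$ are now fixed.
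\item Apply Lemma~\ref{lem:poly} with $\gamma=\tau/(s\ell)$ to obtain $p$ and $c$. Put $c'=\min(c,\eta)$.
\item Choose $0<\eps_0\le\tau/\ell$ so that $2\eps_0+h_2(\eps_0)\,sC\le\min(\delta/2,c')$.
\end{enumerate}

Let $\rho$, the product basis and the envelope $q$ be as in the theorem. Throughout this section $\ket{w}$ is a vector of that basis, and $Q(w)=\bra{w}\rho\ket{w}$. Let $\mathcal B(w)$ be the set of strings that differ from $w$ in at most $3\tau L$ sites. Its size $V$ does not depend on $w$, and by the second choice above,
\begin{equation}\label{eq:volume}
V\le 2^{(h_2(3\tau)+3\tau s)L}\le2^{\delta n/2}.
\end{equation}

For each site $j$, let $W_j$ be the unitary that Lemma~\ref{lem:record} gives for the basis of that site. Define
\[
W=\bigotimes_{j=1}^L W_j,\qquad \ket{\Omega'}=W\ket{\Omega},\qquad P'(w)=|\braket{w|\Omega'}|^2 .
\]

\subsection{Removing the Errors}

The main step shows that the envelope of $\rho$, summed over a small ball, bounds the probabilities of the fixed state $\Omega'$. This holds although $\rho$ may be orthogonal to both $\Omega$ and $\Omega'$.

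\begin{claim}\label{clm:errors}
$P'$ is $\delta$-estimable.
\end{claim}

\begin{proof}
The projector $\Pi_{\le\eps_0n}$ is a sum of at most $2^{h_2(\eps_0)N}$ projectors onto vectors $E_e\ket{\Omega}$ with $|e|\le\eps_0 n$. Hence one of the Hermitian unitaries $E=E_e$ satisfies
\begin{equation}\label{eq:overlap}
a:=\bra{\Omega}E\rho E\ket{\Omega}\ \ge\ 2^{-(\eps_0+h_2(\eps_0)sC)n}\ \ge\ 2^{-c'n}.
\end{equation}

We approximate the rank-one operator $T=\ket{\Omega'}\!\bra{\Omega}E$ by an operator that changes few sites. Expand $W=\sum_{S\subseteq[L]}\prod_{j\in S}(W_j-I)$, and let $\widetilde W$ be the sum of the terms with $|S|\le\tau L$. Then
\[
\|W-\widetilde W\|\le\sum_{j>\tau L}\binom Lj\eta^j\le e^{-\tau L}(1+e\eta)^L\le e^{-\eta L}.
\]
Since $W$ is unitary, $\|\widetilde W\|\le2$. The spectrum of $H$ is $\{0,\dots,N\}$ and its kernel is spanned by $\Omega$. So $\|p(H)-\ket{\Omega}\!\bra{\Omega}\|\le2^{-cN}$ and $\|p(H)\|\le 1$. Put
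\[
M=\widetilde W\,p(H)\,E .
\]
We have $\|M\|\le2$, and
\[
\|M-T\|\le 2\cdot2^{-cN}+e^{-\eta L}\le 3\cdot 2^{-c'n}.
\]
Each of the three factors of $M$ is a linear combination of operators acting on at most $\tau L$ sites. For $p(H)$ this is because $\ell\gamma N=\tau L$, and for $E$ it follows from~\eqref{eq:sound} and $\ell\eps_0n\le\tau L$. Therefore $\bra{w}M\ket{w'}=0$ unless $w'\in\mathcal B(w)$.

We now compare the row vectors $\bra{w}T\sqrt\rho$ and $\bra{w}M\sqrt\rho$. The first has squared norm $aP'(w)$. For the second, the triangle and Cauchy--Schwarz inequalities give
\[
\big\|\bra{w}M\sqrt\rho\big\|\le\sum_{w'\in\mathcal B(w)}|\bra{w}M\ket{w'}|\sqrt{Q(w')}\le 2\Big(\sum_{w'\in\mathcal B(w)}Q(w')\Big)^{1/2}.
\]
Let $g(w)=\|\bra{w}(M-T)\sqrt\rho\|^2$. Then $\sum_wg(w)\le\|M-T\|^2\le9\cdot2^{-2c'n}$. By~\eqref{eq:overlap}, the strings with $g(w)>aP'(w)/4$ have total $P'$-mass at most $36\cdot2^{-c'n}=o(1)$. For every other string, $\|\bra{w}M\sqrt\rho\|\ge\frac12\sqrt{aP'(w)}$, and so
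\begin{equation}\label{eq:dominate}
\sum_{w'\in\mathcal B(w)}Q(w')\ \ge\ \frac{a}{16}\,P'(w).
\end{equation}

Define
\[
q_1(w)=\frac{2^{-\eps_0n}}{V}\sum_{w'\in\mathcal B(w)}q(w').
\]
Every $w'$ lies in exactly $V$ balls, so $\sum_wq_1(w)\le1$. By~\eqref{eq:volume}, \eqref{eq:overlap} and the choice of $\eps_0$, we have $q_1(w)\ge2^{-\delta n}P'(w)/16$ whenever~\eqref{eq:dominate} holds. A circuit computes $q_1$ by enumerating the ball, in size $V\,2^{\eps_0n}\poly(n)\le2^{\delta n+o(n)}$.
\end{proof}

\subsection{Removing the Gadgets}

Let $P_\Phi(u)=|\braket{u|\Phi}|^2$ be the distribution of $\Phi$ in the computational basis.

\begin{claim}\label{clm:record}
$P_\Phi$ is $\delta$-estimable.
\end{claim}

\begin{proof}
For $\sigma\in\bits$, let $\Lambda_j(\cdot\mid\sigma)$ be the outcome distribution of $W_jJ\ket{\sigma}$ in the given basis of site $j$. Put $\Lambda(w\mid u)=\prod_j\Lambda_j(w_j\mid u_j)$. By Lemma~\ref{lem:record}, the distributions $\Lambda(\cdot\mid u)$ have pairwise disjoint supports. So different strings $u$ do not interfere in $\Omega'$, and
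\[
P'(w)=P_\Phi(u)\,\Lambda(w\mid u)\qquad\text{whenever }\Lambda(w\mid u)>0 .
\]

Draw $w_{j,\sigma}\sim\Lambda_j(\cdot\mid\sigma)$ independently for all $j$ and $\sigma$. Hardwire these $2L$ strings and their probabilities. Let $w(u)=(w_{j,u_j})_{j\le L}$, and define
\[
q_2(u)=\frac{q_1(w(u))}{\Lambda(w(u)\mid u)} .
\]
For fixed $u$, the string $w(u)$ has distribution $\Lambda(\cdot\mid u)$. Hence $\EE\,q_2(u)$ is the sum of $q_1$ over the support of that distribution. These supports are disjoint, which gives condition (i) of Definition~\ref{def:est}. If $u\sim P_\Phi$, then $w(u)\sim P'$ and
\[
\frac{q_2(u)}{P_\Phi(u)}=\frac{q_1(w(u))}{P'(w(u))}.
\]
So (ii) follows from Claim~\ref{clm:errors}. The size grows by $\poly(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $P$ be the output distribution of $F$. Write $u=(z,y)$ according to the two registers in~\eqref{eq:states}. Then $P_\Phi(z,y)=P(y)\,\mu_y(z)$, where $\mu_y$ is obtained by applying $A^{\otimes k}$ to the uniform superposition over $F^{-1}(y)$ and measuring.

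Let $R=n2^k$. Hardwire independent uniform $z_1,\dots,z_R\in Z$, and define
\[
q_3(y)=\frac{|Z|}{R}\sum_{j=1}^Rq_2(z_j,y).
\]
Its size is at most $2^{2\delta n+o(n)}$, and $\EE\sum_yq_3(y)=\EE\sum_{z,y}q_2(z,y)\le1$.

For given $q_2$ and $y$, let $\mathcal G$ be the set of $z$ for which $q_2(z,y)\ge2^{-\delta n-o(n)}P_\Phi(z,y)$. By Claim~\ref{clm:record} and Markov's inequality, $\mu_y(\mathcal G)\ge1/2$ with probability $1-o(1)$ over $q_2$ and $y\sim P$. Fix such a pair. The variables
\[
X_j=|Z|\,\mu_y(z_j)\,\mathbf 1[z_j\in\mathcal G]
\]
are independent and have mean at least $1/2$. By Lemma~\ref{lem:flat}, their second moment is at most $|Z|\sum_z\mu_y(z)^2\le2^k$. Chebyshev's inequality shows that their average is at least $1/4$, except with probability $16\cdot 2^k/R=16/n$. In that case $q_3(y)\ge2^{-\delta n-o(n)}P(y)/4$, as required.
\end{proof}

\section{Estimation and Inversion}\label{sec:invert}

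\subsection{Inverting One Block at a Time}

It remains to find a function whose output distribution is not estimable. Let $f=f_n$ be a family of bounded degree with $n$ inputs, and let $K$ be a constant. Split $x\in\bits^n$ into blocks $x_1,\dots,x_K$ of at most $\lceil n/K\rceil$ bits. For $0\le j\le K$ let
\[
Y_j(x)=(f(x),x_1,\dots,x_j),
\]
and let $P_j$ be the distribution of $Y_j(x)$ for uniform $x$. The function
\begin{equation}\label{eq:F}
F(x^{(1)},\dots,x^{(K)})=\big(Y_1(x^{(1)}),\dots,Y_K(x^{(K)})\big)
\end{equation}
has bounded degree, and its output distribution is $P_1\times\dots\times P_K$.

\begin{lemma}\label{lem:invert}
Suppose that the output distribution of $F$ is $\beta$-estimable. Then, for the same values of $n$, a circuit of size $2^{((K+1)\beta+1/K)n+o(n)}$ inverts $f$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Let $q$ be an estimator. Draw $v_i\sim P_i$ independently for $1\le i\le K$, hardwire them, and define
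\[
q^{(j)}(v)=\frac{q(v_1,\dots,v_{j-1},v,v_{j+1},\dots,v_K)}{\prod_{i\ne j}P_i(v_i)} .
\]
Then $\EE\sum_vq^{(j)}(v)\le1$. If $v\sim P_j$, the argument of $q$ is distributed as the output of $F$. Hence $q^{(j)}$ is an estimator for $P_j$ with the same parameter $\beta$.

Put $S_j(y,x_1,\dots,x_{j-1})=\sum_{x_j}q^{(j)}(y,x_1,\dots,x_j)$. The expected total mass of $S_j$ is at most $1$, so for uniform $x$,
\[
\EE\,\frac{S_j(Y_{j-1}(x))}{P_{j-1}(Y_{j-1}(x))}\le1 .
\]
Call $x$ \emph{good} if, for every $1\le j\le K$,
\[
q^{(j)}(Y_j(x))\ge2^{-\beta n-o(n)}P_j(Y_j(x))\qquad\text{and}\qquad S_j(Y_{j-1}(x))\le n\,P_{j-1}(Y_{j-1}(x)).
\]
By Markov's inequality and a union bound over $j$, a uniform $x$ is good with probability $1-o(1)$. Fix the circuits $q^{(j)}$ so that this remains true.

On input $y$, one run of the inverter chooses $x_1,\dots,x_K$ in order. It chooses $x_j$ with probability proportional to $q^{(j)}(y,x_1,\dots,x_j)$, up to a factor $2$ for rounding, and gives up if all these values vanish. By enumerating the values of each block, a run takes size $2^{(\beta+1/K)n+o(n)}$.

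If $x$ is good, the probability that a run on $y=f(x)$ outputs $x$ is at least
\[
2^{-K}\prod_{j=1}^K\frac{q^{(j)}(Y_j(x))}{S_j(Y_{j-1}(x))}\ \ge\ 2^{-K\beta n-o(n)}\,\frac{P_K(Y_K(x))}{P_0(y)}\ =\ \frac{2^{-K\beta n-o(n)}}{|f^{-1}(y)|}.
\]
With probability $1-o(1)$ over $y\sim P_0$, at least half of $f^{-1}(y)$ is good. For such $y$, a run finds a preimage with probability at least $2^{-K\beta n-o(n)}$. Perform $2^{K\beta n+o(n)}$ independent runs, test each output by evaluating $f$, and fix the random choices by averaging.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:degree}, we may assume that the family $f$ in Assumption~\ref{as:owf} has bounded degree. Let
\[
K=\lceil4/\alpha\rceil,\qquad \delta=\frac{\alpha}{8(K+1)}.
\]
Apply Theorem~\ref{thm:reduction} to the function~\eqref{eq:F} with this $\delta$. We obtain $\eps_0$ and a Hamiltonian $H$ on at most $C'n$ qubits, for a constant $C'$.

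Given $N$, let $n=\lfloor N/C'\rfloor$. Form $H_N$ from $H$ by adding qubits until there are $N$, each with its own term $\ket1\!\bra1$. The first part of the theorem follows from Section~\ref{sec:construction}.

Let $\eps=\eps_0/(8C')$, so that $\eps N\le\eps_0n/4$ for large $N$. The added terms are nonnegative and commute with $H$, so $\Pi\preceq\Pi_{\le\eps_0n}\otimes I$. Suppose that the second part fails for infinitely many $N$. Lemma~\ref{lem:extra}, with $\lambda=\eps_0n/4$, then gives the hypothesis of Theorem~\ref{thm:reduction} for infinitely many $n$. So the output distribution of $F$ is $2\delta$-estimable for those $n$. By Lemma~\ref{lem:invert}, a circuit of size $2^{\alpha n/2+o(n)}$ inverts $f$ with probability $1-o(1)$. This contradicts Assumption~\ref{as:owf}.
\end{proof}

When $f$ already has bounded degree, $H_N$ is computed from $f_n$ in polynomial time.

\begin{proof}[Proof of Corollary~\ref{cor:nlss}]
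The Hamiltonian $H_N/N$ has norm $1$ and ground energy $0$. If a state has energy at most $\eps/2$, Markov's inequality gives $\tr(\Pi\rho)\ge1/2$. A sampleable state has a $2$-envelope of polynomial size, obtained by hardwiring its description into the amplitude algorithm. If that algorithm is randomized, we first reduce its error below $2^{-N}$ and fix its coins. For large $N$, such an envelope contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:both}]
By~\cite{ABN23}, there is a constant $\eps'>0$ and, for infinitely many $N$, a frustration-free sum $H'_N$ of $\Theta(N)$ local projectors on $N$ qubits with the following property. Every state of energy below $\eps'N$ requires depth $\Omega(\log N)$ to prepare from a product state, even when ancillas may be discarded. The main theorem of~\cite{WHLL26} gives such a family for which the initial state may be any stabilizer state.

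Take $H_N\otimes I+I\otimes H'_N$, with either family. A state of energy below $\min(\eps/2,\eps')N$ satisfies this bound for each summand. The depth bound follows by discarding the first register. The envelope bound follows from Theorem~\ref{thm:main}, with the second register as the further qubits.
\end{proof}

\begin{thebibliography}{CCNN23b}
\bibitem[AAV13]{AAV13} D.~Aharonov, I.~Arad, T.~Vidick. The quantum PCP conjecture. \emph{SIGACT News} 44(2), 2013.
\bibitem[ABN23]{ABN23} A.~Anshu, N.~Breuckmann, C.~Nirkhe. NLTS Hamiltonians from good quantum codes. STOC 2023.
\bibitem[AE15]{AE15} D.~Aharonov, L.~Eldar. Quantum locally testable codes. \emph{SIAM J. Comput.} 44(5), 2015.
\bibitem[App17]{App17} B.~Applebaum. Exponentially-hard Gap-CSP and local PRG via local hardcore functions. FOCS 2017.
\bibitem[BCWZ99]{BCWZ99} H.~Buhrman, R.~Cleve, R.~de Wolf, C.~Zalka. Bounds for small-error and zero-error quantum algorithms. FOCS 1999.
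\bibitem[BMS16]{BMS16} M.~Bremner, A.~Montanaro, D.~Shepherd. Average-case complexity versus approximate simulation of commuting quantum computations. \emph{Phys. Rev. Lett.} 117, 2016.
\bibitem[CCNN23a]{CCNN23a} N.~Coble, M.~Coudron, J.~Nelson, S.~S.~Nezhadi. Local Hamiltonians with no low-energy stabilizer states. arXiv:2302.14755.
\bibitem[CCNN23b]{CCNN23b} N.~Coble, M.~Coudron, J.~Nelson, S.~S.~Nezhadi. Hamiltonians whose low-energy states require $\Omega(n)$ T gates. arXiv:2310.01347.
\bibitem[CHLT26]{CHLT26} Y.~Chen, M.~M.-Y.~Huang, Y.~Liu, E.-C.~Tang. Cubical sheaf complexes with constant expansion with applications to asymptotically good qLTCs. arXiv:2609.28028.
\bibitem[CHN+24]{CHN24} A.~Cross, Z.~He, A.~Natarajan, M.~Szegedy, G.~Zhu. Quantum locally testable code with constant soundness. \emph{Quantum} 8:1501, 2024.
\bibitem[DLV24]{DLV24} I.~Dinur, T.-C.~Lin, T.~Vidick. Expansion of high-dimensional cubical complexes with application to quantum locally testable codes. FOCS 2024.
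\bibitem[EH17]{EH17} L.~Eldar, A.~Harrow. Local Hamiltonians whose ground states are hard to approximate. FOCS 2017.
\bibitem[FH14]{FH14} M.~Freedman, M.~Hastings. Quantum systems on non-$k$-hyperfinite complexes. \emph{Quantum Inf. Comput.} 14, 2014.
\bibitem[Ghe26]{Ghe26} A.~Gheorghiu. Pseudoentanglement in constant depth: How trivial states can have non-trivial entanglement structure. arXiv:2605.31448.
\bibitem[GJ26]{GJ26} W.~Gay, F.~Granha Jeronimo. Asymptotically good quantum locally testable codes. arXiv:2609.20780.
\bibitem[GL22]{GL22} S.~Gharibian, F.~Le Gall. Dequantizing the quantum singular value transformation: Hardness and applications to quantum chemistry and the quantum PCP conjecture. STOC 2022. arXiv:2111.09079.
\bibitem[Gol00]{Gol00} O.~Goldreich. Candidate one-way functions based on expander graphs. ECCC TR00-090, 2000.
\bibitem[IL90]{IL90} R.~Impagliazzo, L.~Levin. No better ways to generate hard NP instances than picking uniformly at random. FOCS 1990.
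\bibitem[KLS96]{KLS96} J.~Kahn, N.~Linial, A.~Samorodnitsky. Inclusion-exclusion: exact and approximate. \emph{Combinatorica} 16, 1996.
\bibitem[VZ12]{VZ12} S.~Vadhan, C.~J.~Zheng. Characterizing pseudoentropy and simplifying pseudorandom generator constructions. STOC 2012.
\bibitem[WFC23]{WFC23} J.~Weggemans, M.~Folkertsma, C.~Cade. Guidable local Hamiltonian problems with implications to heuristic ans\"atze state preparation and the quantum PCP conjecture. arXiv:2302.11578.
\bibitem[WHLL26]{WHLL26} F.~Wei, Z.~Han, Z.~Li, Z.-W.~Liu. NLTM Hamiltonians from gauged sheaf quantum locally testable codes. arXiv:2609.40220.
\bibitem[Zur09]{Zur09} W.~Zurek. Quantum Darwinism. \emph{Nature Physics} 5, 2009.
\end{thebibliography}

\section*{Appendix}

\paragraph{Omitted Proof in Section 1}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
Assume $\#\mathsf{P}\subseteq\mathsf{FP}/\mathsf{poly}$. Let $H$ be an $O(1)$-local Hamiltonian on $N$ qubits with $\|H\|\le1$, and let $\eps\in(0,1)$ be a constant. Round the $\poly(N)$ Pauli coefficients of $H$ to multiples of $2^{-N}$. This gives $H'$ with $\|H-H'\|=o(1)$. For large $N$, the operator $G=2I-H'$ has spectrum in $[1/2,4]$.

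Choose a basis state $\ket x$ whose squared overlap with a top eigenvector of $G$ is at least $2^{-N}$. Let $u=G^t\ket x$ with $t=N^2$. In $u/\|u\|$, the eigenvalues more than $\eps/2$ below the top have total weight at most $2^N(1-\eps/8)^{2t}=o(1)$. So $u/\|u\|$ has energy within $\eps/2+o(1)$ of the ground energy of $H$.

The real and imaginary parts of the entries of $2^{Nt}u$ are sums of exponentially many integers, each computable in polynomial time from $H'$, $x$ and the index of the entry. They are therefore differences of $\#\mathsf P$ functions. The same is true of the sum of $|2^{Nt}u_w|^2$ over all $w$ with a given prefix. By our assumption, circuits of polynomial size compute all these numbers exactly. They give the amplitudes of $u/\|u\|$, and they let us sample one bit at a time with coins of rational bias. So $u/\|u\|$ is sampleable, and NLSS fails.
\end{proof}

\paragraph{Omitted Proofs in Section~\ref{sec:prelim}}

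\begin{proof}[Proof of Lemma~\ref{lem:degree}]
There are $O(n)$ pairs consisting of an output and an input on which it depends. So for a large constant $\Delta$, at most $\alpha n/2$ inputs affect more than $\Delta$ outputs. For an assignment $\sigma$ to these inputs, let $f_\sigma$ be the function of $n$ bits that overwrites them with $\sigma$ and then applies $f$. It has bounded degree.

Suppose that every $f_\sigma$ is inverted with probability at least $1/2$ by a circuit of size $2^{\alpha n/3}$. Running all these circuits and testing their answers inverts $f$ with probability at least $1/2$, in size $2^{5\alpha n/6}\poly(n)$. This is impossible for large $n$. So for every large $n$, some $f_\sigma$ has the required hardness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Let $\kappa\le\gamma/3$ be a small constant. Put $i=\lceil\kappa N\rceil$ and $d=\lfloor\gamma N/2\rfloor$, and let $T_d$ be the Chebyshev polynomial of degree $d$. Define
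\[
p(t)=\prod_{j=1}^{i}\Big(1-\frac tj\Big)\cdot T_d\Big(\frac{N+i-2t}{N-i}\Big)\Big/\,T_d\Big(\frac{N+i}{N-i}\Big).
\]
The degree is at most $\gamma N$ for large $N$. We have $p(0)=1$, and $p$ vanishes at $1,\dots,i$.

For an integer $i<t\le N$, the product has absolute value $\binom{t-1}{i}\le2^{(h_2(\kappa)+o(1))N}$. The Chebyshev factor in the numerator has absolute value at most $1$. The denominator is at least
\[
\frac12\Big(\frac{\sqrt N+\sqrt i}{\sqrt N-\sqrt i}\Big)^d\ge\frac12\,2^{d\sqrt\kappa}.
\]
Hence $|p(t)|\le2^{(h_2(\kappa)-\gamma\sqrt\kappa/2+o(1))N}$. The constant in the exponent is negative for small $\kappa$, because $h_2(\kappa)=o(\sqrt\kappa)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extra}]
Let $v$ range over the outcomes of the further qubits in the given basis, and let $q$ be the envelope. Let $\pi_v$ be the probability of $v$, and put
\[
o_v=\tr\big((\Pi\otimes\ket v\!\bra v)\rho\big),\qquad m_v=\sum_wq(w,v).
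\]
Then $o_v\le\pi_v\le m_v$. Also $\sum_vo_v\ge2^{-\lambda}$ and $\sum_vm_v\le2^\lambda$. So some $v$ has $o_v>0$ and $o_v\ge2^{-2\lambda}m_v$.

Let $\rho'=\bra v\rho\ket v/\pi_v$. Then $\tr(\Pi\rho')=o_v/\pi_v\ge2^{-2\lambda}$. The function $q(\cdot,v)/\pi_v$ bounds the outcome probabilities of $\rho'$ from above, and its total mass is $m_v/\pi_v\le2^{2\lambda}$. Hardwire $v$ and round $1/\pi_v$ up to a power of two. Truncate the output to a multiple of $2^{-N}$ and add $2^{-N}$. The total mass is then at most $2^{2\lambda+1}+1\le2^{2\lambda+2}$.
\end{proof}

\paragraph{Omitted Proofs in Section~\ref{sec:construction}}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
For uniform $\theta\in\mathbb Z_4^D$, the mean of $\mathrm i^{\theta_y+\theta_{y'}-\theta_x-\theta_{x'}}$ is $1$ if $\{x,x'\}=\{y,y'\}$ as multisets, and is $0$ otherwise. These means are the entries of the operator
\[
\Gamma=I+\mathrm{SWAP}-\sum_x\ket{xx}\!\bra{xx}
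\]
on two copies of a block. It satisfies $0\preceq\Gamma\preceq2I$. Expanding the fourth power of each amplitude gives
\[
|Z|\sum_z\mu(z)^2=\big(\bra\phi\otimes\bra\phi\big)\,\Gamma^{\otimes k}\,\big(\ket\phi\otimes\ket\phi\big)\le2^k ,
\]
where the $j$th factor $\Gamma$ acts on the $j$th block of both copies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:record}]
Take nine qubits: one flag, four probes and four ancillas. Let $\nu_1,\dots,\nu_6$ be the six eigenstates of the Pauli matrices, and let $\ket1,\dots,\ket6$ be orthonormal states of the ancillas. Define
\[
\ket{\chi_0}=\ket0\otimes\frac1{\sqrt6}\sum_{j=1}^6\ket{\nu_j}^{\otimes4}\ket j,\qquad
\ket{\chi_1}=\ket1\otimes\frac14\sum_{x\in\bits^4}\ket x\ket x .
\]
The flag makes these states orthogonal. Put $J\ket\sigma=\ket{\chi_\sigma}^{\otimes r}$.

Consider one of the $r$ copies, and suppose that its probes are measured along the unit vectors $a_1,\dots,a_4\in\mathbb R^3$, with outcomes $\pm1$. For $i\ne j$, the product of outcomes $i$ and $j$ has mean $(a_i\cdot a_j)/3$ in $\chi_0$ and mean $0$ in $\chi_1$. The Gram matrix of the four vectors has trace $4$ and rank at most $3$, so the squares of its entries sum to at least $16/3$. Its twelve off-diagonal entries therefore include one with $|a_i\cdot a_j|\ge1/3$. Thus every copy has a $\pm1$-valued statistic with mean at least $1/9$ in $\chi_0$ and mean $0$ in $\chi_1$.

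Let $\mathcal D_0$ be the set of outcomes for which the average of these $r$ statistics exceeds $1/18$, and let $\mathcal D_1$ be its complement. By Hoeffding's inequality, $J\ket\sigma$ has mass at most $e^{-r/648}$ outside $\mathcal D_\sigma$. Let $\psi_\sigma$ be the normalized projection of $J\ket\sigma$ onto $\mathcal D_\sigma$. The vectors $\psi_0$ and $\psi_1$ have disjoint supports, and
\[
\big\|\psi_\sigma-J\ket\sigma\big\|\le\eta_0:=\sqrt2\,e^{-r/1296}.
\]

For any unit vectors $u$ and $v$, there is a unitary $R$ that sends $u$ to $v$, fixes the orthogonal complement of their span, and has $\|R-I\|=\|u-v\|$. It is a phase if the span has dimension one, and an element of $\mathrm{SU}(2)$ otherwise. Let $R_0$ send $J\ket0$ to $\psi_0$ in this way, and let $R_1$ send $R_0J\ket1$ to $\psi_1$. Both $R_0J\ket1$ and $\psi_1$ are orthogonal to $\psi_0$, so $R_1$ fixes $\psi_0$. They are at distance at most $2\eta_0$ from each other. Hence $W=R_1R_0$ sends $J\ket\sigma$ to $\psi_\sigma$ for both values of $\sigma$, and $\|W-I\|\le3\eta_0\le\eta$.
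\end{proof}

\end{document}
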